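\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{org}{Organization of the Paper}
\newtheorem*{mainproof}{Proof of Main Theorem \ref{main}}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\newcommand{\half}{S^2(1/2)}

\begin{document}

\title[Circle quotients of positively curved $3$-spaces]{Circle quotients of positively curved $3$-spaces and Alexandrov $4$-spaces with circle symmetry}
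\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the quotient of a closed Riemannian $3$-manifold with $\sec\geq 1$ by a fixed-point-free isometric circle action contains no triangle of perimeter greater than $\pi$. More generally, we verify Condition $Q'$ of Harvey and Searle, previously known in constant curvature, for all such actions and for their limits. For closed, orientable Alexandrov $4$-spaces with a circle action whose isotropy actions are of this kind, we obtain an equivariant classification in positive curvature and the sharp bound $\chi\leq 4$ in almost non-negative curvature.
\end{abstract}
\maketitle

\section{Introduction}

Circle actions on $4$-manifolds with a lower curvature bound are understood by counting angles in the orbit space. At an isolated fixed point, the space of directions of the orbit space is a circle quotient of the round $S^3$. Such a quotient is \emph{small}, meaning that no three of its points span a triangle of perimeter greater than $\pi$. Hsiang and Kleiner \cite{HK} used this to show that there are at most three isolated fixed points in positive curvature. Kleiner \cite{K} and Searle and Yang \cite{SY} obtained the bound of four in non-negative curvature, and Harvey and Searle \cite{HS2} extended it to almost non-negative curvature (see also Bartel \cite{Ba}).

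In an Alexandrov space, the round sphere is replaced by an arbitrary space $\Sigma^3$ with $\curv\geq 1$, and the quotient can no longer be computed. Harvey and Searle isolated what is needed as follows.

\begin{definition}\cite{HS3}
An isometric action of the circle $T^1$ on a $3$-dimensional Alexandrov space $\Sigma$ with $\curv\geq 1$ satisfies \emph{Condition $Q'$} if it has no fixed points and
\begin{enumerate}
\item $\Sigma/T^1$ is small;
\item the double cover of $\Sigma/T^1$ branched over any two exceptional orbits is small; and
\item $\diam(\Sigma/T^1)\leq\pi/4$ if there are three exceptional orbits.
\end{enumerate}
\end{definition}

They proved that the condition holds in constant curvature, and conjectured that it always holds. To our knowledge, Part 1 has remained open even for smooth metrics on $S^3$ invariant under the Hopf action. We settle the conjecture for all Riemannian metrics and for their limits.

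\begin{definition}\label{d:smoothable}
An effective isometric $T^1$ action on a $3$-dimensional Alexandrov space $(\Sigma,\dist)$ with $\curv\geq1$ is \emph{Riemannian} if $\Sigma=N/\Gamma$ and the action is that of $G/\Gamma\cong T^1$. Here $N$ is a closed, simply-connected Riemannian $3$-manifold with $\sec\geq 1$, $G$ is a compact group of isometries of $N$, and $\Gamma$ is a finite normal subgroup of $G$.

The action is \emph{smoothable} if $\dist$ is a uniform limit of metrics on the topological space $\Sigma$, for each of which the same action is isometric and Riemannian.
\end{definition}

Every effective isometric circle action on a closed Riemannian $3$-manifold with $\sec\geq1$ is Riemannian: take $N$ to be the universal cover and $G$ the group of all lifts. Example \ref{e:edges} gives smoothable actions on spaces which are not orbifolds.

We say that a metric space $A$ is \emph{dominated} by $B$ if every finite subset of $A$ admits a map to $B$ which does not decrease distances. We write $\half$ for the round sphere of radius $1/2$.

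\begin{mainthm}\label{main}
Let $T^1$ act effectively, isometrically and without fixed points on a $3$-dimensional Alexandrov space $\Sigma$ with $\curv\geq 1$. Suppose that the action is smoothable, as is the case whenever $\Sigma$ is a closed Riemannian manifold. Then the action satisfies Condition $Q'$, and $\Sigma/T^1$ is dominated by $\half$.
\end{mainthm}

The Hopf action on the round sphere shows that the result is sharp. We do not prove the conjecture for every Alexandrov space. The Main Theorem \ref{main} reduces it to the question of whether every fixed-point-free action is smoothable. This is an equivariant case of the smoothing problem for $3$-dimensional Alexandrov spaces (cf.\ \cite{LMPS}), and we do not know the answer.

The difficulty in the proof is that the only available comparison map, the logarithm at a regular point, is not equivariant unless that point is fixed. We create such a point. The cone over $N$ can be replaced by an expanding Ricci soliton of Deruelle \cite{De}, which is smooth, non-negatively curved and has the same symmetries. The group then has a fixed point with a round space of directions, and we measure angles there. To do so, we use the scheme of \cite{HS2} and of Grove and Wilking \cite{GW}: double the orbit space, pass to a branched cover, and compare angles at the image of a fixed point.

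\begin{mainproof}
There are two cases. In Case 1 the action is Riemannian, and the result is Proposition \ref{p:riemannian}. In Case 2 it is a limit of Riemannian actions, and the result is Proposition \ref{p:limit}. \qed
\end{mainproof}

Recall the conditional classification for which Condition $Q'$ was introduced.

\begin{theorem}\cite{HS3}\label{t:HS}
Let $T^1$ act isometrically and effectively on a closed, orientable, positively curved Alexandrov $4$-space $X$. Suppose that the isotropy action on the space of directions at each isolated fixed point satisfies Condition $Q'$. Then $X$ is equivariantly homeomorphic to the suspension of a spherical $3$-manifold or to a finite quotient of a weighted complex projective space, with a linear action in either case.
\end{theorem}

Combining this with the Main Theorem \ref{main}, we obtain the following corollary.

\begin{corollary}
The conclusion of Theorem \ref{t:HS} holds whenever the isotropy actions at the isolated fixed points are smoothable. In particular, it holds whenever the spaces of directions at these points are Riemannian manifolds.
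\end{corollary}

No assumption is made on the singularities of $X$ at other points. The domination statement also lets us carry the fixed-point bound of \cite{HS2} over to singular spaces.

\begin{theorem}\label{t:almost}
Let $T^1$ act effectively on $X$, and let $\{\dist_n\}_{n=1}^\infty$ be invariant metrics making $X$ a closed, orientable Alexandrov $4$-space with $\diam\leq1$ and $\curv\geq-1/n^2$. Suppose that, for each $n$, the isotropy actions at the isolated fixed points are smoothable. If the fixed-point set consists of $a$ isolated points and $b$ surfaces, then
\[\chi(X)\leq a+2b\leq 4.\]
If $X$ is simply connected, then it is rationally elliptic.
\end{theorem}

Equality holds for $S^2\times S^2$.

\begin{org}
Section \ref{s:prelim} collects background material. In Section \ref{s:fill} we compare quotients of manifolds with curvature operator at least $1$ to quotients of round spheres, in all dimensions. Sections \ref{s:case1} and \ref{s:case2} treat the two cases of the Main Theorem \ref{main}, and Section \ref{s:almost} contains the proof of Theorem \ref{t:almost}.
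\end{org}

\section{Preliminaries}\label{s:prelim}

\subsection{Transformation Groups}

Domination is transitive. If there is a $1$-Lipschitz map from $B$ onto $A$, then $A$ is dominated by $B$. A space dominated by a small space is small, and $\half$ is small and has diameter $\pi/2$. The metric comparison in the next lemma is that of \cite{HK}.

\begin{lemma}\label{l:linear}
Let $G\subset O(4)$ be a compact group whose identity component $G^0$ is a central circle with no fixed points in $S^3$. Then $S^3/G$ is a $2$-sphere dominated by $\half$, and only finitely many orbits have non-trivial isotropy.
\end{lemma}

\begin{proof}
Choose an orthogonal complex structure for which $G^0$ acts with coprime weights $s,t\geq1$. Since $G$ centralizes $G^0$, it lies in $U(2)$. Thus $G/G^0$ preserves the orientation of the $2$-sphere $S^3/G^0$, and $S^3/G$ is a $2$-sphere. A non-trivial isotropy group fixes exactly one complex line, whose unit circle is an orbit of $G^0$. There are finitely many orbit types, so there are finitely many such orbits.

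Write points of $S^3$ as $(e^{i\alpha}\cos r,e^{i\beta}\sin r)$ and put $\vartheta=t\alpha-s\beta\in\mathbb R/2\pi\mathbb Z$. The metric of $S^3/G^0$ is
\[dr^2+\frac{\sin^2r\cos^2r}{t^2\sin^2r+s^2\cos^2r}\,d\vartheta^2\leq dr^2+\sin^2r\cos^2r\,d\vartheta^2,\]
and the right-hand side is the metric of $\half$.
\end{proof}

\begin{lemma}\cite{HS3}\label{l:constant}
Every fixed-point-free isometric circle action on a spherical $3$-orbifold of constant curvature $1$ satisfies Condition $Q'$.
\end{lemma}

\subsection{Alexandrov Spaces}

We refer to \cite{BBI} for the basic theory and write $\Sigma_p$ for the space of directions at $p$. A lower curvature bound passes to quotients by compact groups of isometries. At the image of a fixed point $p$, the space of directions is the quotient of $\Sigma_p$. The closure of a component of an orbit-type stratum is an extremal subset of the quotient \cite{PP}. We use three further results.

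\begin{theorem}\cite{P}, \cite[Theorem 2.3]{HS2}\label{t:double}
The double of an Alexandrov space with $\curv\geq k$ along a component of its boundary has $\curv\geq k$.
\end{theorem}

\begin{lemma}\cite[Lemma 5.2]{GW}\label{l:branch}
Let $W$ be an Alexandrov space with $\curv\geq0$ homeomorphic to $S^3$, and let $c$ be an extremal simple closed curve in $W$. Then the double cover of $W$ branched over $c$ has $\curv\geq 0$.
\end{lemma}

\begin{lemma}\cite[Lemma 3.6]{HS2}\label{l:boundary}
If a space carries Alexandrov metrics with $\diam\leq1$ and $\curv\geq-1/n^2$ for every $n$, then its boundary has at most two components.
\end{lemma}

\subsection{Ricci Expanders}

Let $(N,g_N)$ be a closed Riemannian manifold of dimension $m\geq3$, and let $g_C=dr^2+r^2g_N$ be the cone metric. An \emph{expander asymptotic to $g_C$} is a quadruple $(Y,g,f,\varphi)$ as follows. The pair $(Y,g)$ is a complete, connected Riemannian $(m+1)$-manifold, and $f$ is a smooth function with
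\[\Hess f=\Ric+\tfrac12 g,\qquad |\nabla f|^2+\scal=f.\]
The map $\varphi\colon(r_0,\infty)\times N\to\{f>r_0^2/4\}$ is a diffeomorphism giving the usual coordinates at infinity. That is, $f\circ\varphi=r^2/4$, the radial lines are reparametrized gradient lines of $f$, and $\varphi^*g-g_C$ decays with all its derivatives as $r\to\infty$.

\begin{theorem}\cite{De}\label{t:deruelle}
If $N$ is simply connected and its curvature operator is at least $1$, then there is an expander asymptotic to $g_C$ with non-negative curvature operator. It is unique: given two such expanders, there is an isometry $\psi\colon Y\to Y'$ with $f'\circ\psi=f$ and $\psi\circ\varphi=\varphi'$ for large $r$.
\end{theorem}

In dimension $3$, the hypothesis on the curvature operator is equivalent to $\sec\geq1$.

\section{Quotients of manifolds with positive curvature operator}\label{s:fill}

Throughout this section, $N^m$ is closed and simply connected with curvature operator at least $1$, and $G$ is a compact group of isometries of $N$. We let $(Y,g,f,\varphi)$ be the expander of Theorem \ref{t:deruelle}. The use of uniqueness to extend symmetries, in Part 1 below, appears for finite groups in work of Gianniotis and Schulze \cite{GS}.

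\begin{lemma}\label{l:equivariant}
The following hold.
\begin{enumerate}
\item The group $G$ acts isometrically on $Y$, preserving $f$, and $\varphi$ is equivariant.
\item The function $f$ has a unique critical point $p$, which is fixed by $G$.
\item For $R>r_0$, the set $D_R=\{f\leq R^2/4\}$ is compact, convex and equivariantly homeomorphic to the closed cone over $N$, with vertex $p$.
\item There is an equivariant diffeomorphism $h$ from $N$ to the unit sphere $S^m\subset T_pY$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\gamma\in G$, the quadruple $(Y,g,f,\varphi\circ(\mathrm{id}\times\gamma))$ is again an expander asymptotic to $g_C$. So there is an isometry $\psi_\gamma$ of $Y$ which preserves $f$ and satisfies $\psi_\gamma\circ\varphi=\varphi\circ(\mathrm{id}\times\gamma)$ for large $r$. Since $\psi_\gamma$ preserves the levels and the gradient lines of $f$, this identity holds for all $r>r_0$. An isometry is determined by its $1$-jet at one point, and depends continuously on it. Hence $\gamma\mapsto\psi_\gamma$ is a continuous, injective homomorphism. This proves Part 1.

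Since $\Ric\geq0$, we have $\Hess f\geq g/2$. So $f$ is proper and strictly convex, and its only critical point is its minimum, which $G$ must fix. The flow of $\nabla f/|\nabla f|^2$ identifies $Y\setminus\{p\}$ equivariantly with $(f(p),\infty)\times N$. This gives Parts 2 and 3.

Finally, $f$ has positive derivative along each geodesic leaving $p$. A level set close to $p$ is therefore a radial graph over $S^m$ in normal coordinates. We define $h$ by flowing to this level set and then projecting radially.
\end{proof}

The next lemma converts distances at infinity into angles at a point.

\begin{lemma}\label{l:shell}
Let $S$ be a compact length space with $\diam S\leq\pi$, and let $S_0$ be a compact metric space. Suppose that for each $\eta\in(0,1)$ there are constants $r_1$ and $C$ with the following property. For every $R>4r_1$ there are an Alexandrov space $W$ with $\curv\geq0$, a point $w\in W$ with $\Sigma_w=S_0$, and a closed subset $A=[r_1,R]\times S$ of $W\setminus\{w\}$ such that
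\begin{enumerate}
\item the frontier of $A$ lies in its two ends, $\{r_1,R\}\times S$;
\item the length of any curve in $A$ lies between $1-\eta$ and $1+\eta$ times its length in the Euclidean cone over $S$; and
\item every point of $\{r_1\}\times S$ is within distance $C$ of $w$.
\end{enumerate}
Then $S$ is dominated by $S_0$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_q\in S$ be distinct, put $d_{jk}=\dist(x_j,x_k)$, and let $y_j=(R/4,x_j)\in A$. A curve from $y_j$ to an end of $A$ has length at least $(1-\eta)(R/4-r_1)$. Therefore
\[(1-\eta)(R/4-r_1)\leq\dist(w,y_j)\leq(1+\eta)R/4+C.\]
A curve from $y_j$ to $y_k$ which meets an end of $A$ has length at least $(1-\eta)(R/2-2r_1)$. One which does not stays in $A$, and has length at least $(1-\eta)(R/2)\sin(d_{jk}/2)$. In either case,
\[\dist(y_j,y_k)\geq(1-\eta)\left(\tfrac R2\sin(d_{jk}/2)-2r_1\right).\]

Now let $R\to\infty$ and then $\eta\to0$. The two estimates show that the lower limit of the Euclidean comparison angle $\tilde\measuredangle\, y_jwy_k$ is at least $d_{jk}$. Let $\xi_j\in S_0$ be the direction of a geodesic from $w$ to $y_j$. Since $\curv W\geq0$, we have $\dist(\xi_j,\xi_k)\geq\tilde\measuredangle\, y_jwy_k$. By compactness of $S_0$, a subsequence of the $q$-tuples $(\xi_j)$ converges to one with $\dist(\xi_j,\xi_k)\geq d_{jk}$ for all $j$ and $k$.
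\end{proof}

\begin{proposition}\label{p:dominate}
The action of $G$ on $N$ is smoothly equivalent to an orthogonal action on the unit sphere $S^m$, and $N/G$ is dominated by $S^m/G$.
\end{proposition}

\begin{proof}
The first statement is Part 4 of Lemma \ref{l:equivariant}. For the second we apply Lemma \ref{l:shell} with $S=N/G$, which has diameter at most $\pi$ by Myers' Theorem, and $S_0=S^m/G$.

Given $\eta$, choose $r_1>r_0$ so that
\[(1-\eta)^2g_C\leq\varphi^*g\leq(1+\eta)^2g_C\quad\text{for } r\geq r_1,\]
and put $C=\diam D_{r_1}$. The convex set $D_R$ has $\curv\geq0$, and so does its double, by Theorem \ref{t:double}. Let $W_R$ be the quotient of this double by $G$. Working in the first copy of $D_R$, let $w$ be the image of $p$ and let $A$ be the image of $\varphi([r_1,R]\times N)$.

Then $\curv W_R\geq0$ and $\Sigma_w=S^m/G$. Conditions 1 and 3 of Lemma \ref{l:shell} are clear. Condition 2 holds because $\varphi$ is equivariant and the length of a curve in an orbit space is the least length of its lifts.
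\end{proof}

\section{Case 1: The action is Riemannian}\label{s:case1}

Proposition \ref{p:dominate} gives Parts 1 and 3 of Condition $Q'$ at once. Part 2 does not follow from it, since the maps it provides need not be continuous and so need not lift to branched covers. We instead take a branched cover of the whole space $W_R$.

\begin{proposition}\label{p:riemannian}
A fixed-point-free Riemannian action of $T^1$ on $\Sigma$ satisfies Condition $Q'$, and $\Sigma/T^1$ is dominated by $\half$.
\end{proposition}

\begin{proof}
Let $N$, $G$ and $\Gamma$ be as in Definition \ref{d:smoothable}. The identity component $G^0$ is a circle and $G=\Gamma G^0$. Being connected, $G^0$ centralizes the finite normal subgroup $\Gamma$, so it is central in $G$. It has no fixed points in $N$, because $T^1$ has none in $\Sigma$.

By Lemma \ref{l:equivariant}, the map $h$ induces a $T^1$-equivariant homeomorphism from $\Sigma$ to the spherical orbifold $\Sigma_0=S^3/\Gamma$. Put
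\[S=\Sigma/T^1=N/G,\qquad S_0=\Sigma_0/T^1=S^3/G.\]
By Lemma \ref{l:constant}, the action on $\Sigma_0$ satisfies Condition $Q'$. By Proposition \ref{p:dominate} and Lemma \ref{l:linear}, $S$ is dominated by $S_0$, and hence by $\half$. The two actions have the same number of exceptional orbits, so Parts 1 and 3 of Condition $Q'$ hold for $\Sigma$.

For Part 2, let $e_1,e_2\in S$ be two exceptional orbits. Let $\hat S$ be the double cover of the sphere $S$ branched over $e_1$ and $e_2$. Let $\hat S_0$ be the double cover of $S_0$ branched over $h(e_1)$ and $h(e_2)$. Since $\hat S_0$ is small, it suffices to show that it dominates $\hat S$. Any two points of $\hat S$ can be joined through a branch point, so $\diam\hat S\leq2\diam S\leq\pi$.

Consider the space $W_R$ from the proof of Proposition \ref{p:dominate}. By Part 3 of Lemma \ref{l:equivariant}, it is the topological suspension of $S$, and so is homeomorphic to $S^3$. The suspension of $\{e_1,e_2\}$ is a simple closed curve $c$. The $G$-orbits $e_1$ and $e_2$ have non-trivial isotropy, and by Lemma \ref{l:linear} such orbits are isolated in $S$. So $c$ is the union of the closures of two components of orbit-type strata, and is extremal. By Lemma \ref{l:branch}, the double cover $\hat W_R$ branched over $c$ has $\curv\geq0$.

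Let $\hat w$ be the unique point of $\hat W_R$ over $w$. The exponential map of $Y$ at $p$ is equivariant. It therefore identifies a neighborhood of $w$ in the pair $(W_R,c)$ with a neighborhood of the vertex in the cone over $(S_0,\{h(e_1),h(e_2)\})$. Its distortion of lengths tends to zero at the vertex, and so $\Sigma_{\hat w}=\hat S_0$.

The preimage of the shell $A$ is $[r_1,R]\times\hat S$. Branched covers carry the lifted length structure, so this set satisfies the three conditions of Lemma \ref{l:shell} with the same constants $r_1$ and $C$. Hence $\hat S$ is dominated by $\hat S_0$.
\end{proof}

\section{Case 2: Limits of Riemannian actions}\label{s:case2}

\begin{proposition}\label{p:limit}
A fixed-point-free smoothable action of $T^1$ on $\Sigma$ satisfies Condition $Q'$, and $\Sigma/T^1$ is dominated by $\half$.
\end{proposition}

\begin{proof}
The approximating metrics induce length metrics $d_i$ on $S=\Sigma/T^1$ which converge uniformly to the quotient metric $d$. Proposition \ref{p:riemannian} applies to each of them. Domination by the compact space $\half$ passes to the limit, as do Parts 1 and 3 of Condition $Q'$.

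For Part 2, let $\hat S\to S$ be the double cover branched over two exceptional orbits, with lifted length metrics $\hat d_i$ and $\hat d$. Each $(\hat S,\hat d_i)$ is small, so it is enough to prove that, for all $x,y\in\hat S$,
\[\hat d(x,y)\leq L:=\liminf_{i\to\infty}\hat d_i(x,y).\]
Pass to a subsequence along which $L_i=\hat d_i(x,y)$ tends to $L$. Let $\alpha_i\colon[0,1]\to S$ be the projection of a constant-speed $\hat d_i$-geodesic from $x$ to $y$. Then
\[d(\alpha_i(s),\alpha_i(t))\leq L_i|s-t|+\sup|d_i-d|.\]
A further subsequence therefore converges uniformly to a path $\alpha$ of $d$-length at most $L$.

If $\alpha$ avoids the branch points, then for large $i$ it is homotopic to $\alpha_i$ in their complement, relative to the endpoints. Its lift starting at $x$ then ends at $y$. If $\alpha$ meets a branch point, we lift the part before that point from $x$ and the remaining part from $y$. The two lifts meet, because the branch point has a single preimage. In both cases $\hat d(x,y)\leq L$.
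\end{proof}

\begin{example}\label{e:edges}
Suppose that $\Sigma$ is a Riemannian manifold away from finitely many orbits, near which it is a spherical cone-manifold with arbitrary cone angles less than $2\pi$. We show that the action is smoothable.

Near a singular orbit the metric is $dr^2+\cos^2r\,dx^2+\sin^2r\,d\vartheta^2$, where $\vartheta$ has period $2\pi/\lambda$ for some $\lambda>1$. The circle acts by translations in $(x,\vartheta)$. For small $\delta>0$, convolve $\min\{\lambda\sin\rho,\sin(\rho+\delta)\}$ with a narrow, even bump function $\beta\geq0$, normalized by $\int\beta(t)\cos t\,dt=1$. The result $u$ equals $\lambda\sin\rho$ near $\rho=0$ and $\sin(\rho+\delta)$ outside an interval of length $O(\delta)$. For small $\rho\geq0$ it satisfies $u'>0$ and $u''\leq-u$.

Define $v$ by $v'/v=-u/u'$, with $v=\cos(\rho+\delta)$ outside that interval. The metric $d\rho^2+v^2dx^2+u^2d\vartheta^2$ is smooth and invariant. Its curvature operator has eigenvalues
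\[-\frac{u''}{u}\geq1,\qquad-\frac{u'v'}{uv}=1,\qquad-\frac{v''}{v}=1-\frac{uu''+u^2}{(u')^2}\geq1.\]
Setting $r=\rho+\delta$, it agrees with the original metric outside a tube of radius $O(\delta)$, and inside the tube $v=1+O(\delta^2)$. So the distance functions converge uniformly as $\delta\to0$.
\end{example}

\section{Almost non-negative curvature}\label{s:almost}

We now prove Theorem \ref{t:almost} by the method of \cite{HS2}. We first bound the number of small points in the presence of a small angle defect, and then apply that bound to spaces glued from copies of the orbit space.

In \cite{HS2}, a fifth fixed point is excluded using thin triangles and the signature of the manifold. We give a purely metric argument instead. It is a stable form of the classical fact that opposite edges of a tetrahedron are equal when the angles at every vertex sum to $\pi$.

\begin{lemma}\label{l:five}
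There is a $\kappa_0>0$ with the following property. An Alexandrov space with $\diam\leq1$ and $\curv\geq-\kappa_0^2$ has at most four points whose spaces of directions are dominated by $\half$.
\end{lemma}

\begin{proof}
Suppose that $\curv\geq-\kappa^2$ and that there are five such points. Let $L$ be the largest of their mutual distances. Write $\theta_p(q,r)$ for the Euclidean comparison angle at $p$ in the triangle $pqr$.

A triangle with sides at most $1$ in the plane of curvature $-\kappa^2$ has defect at most $\mu$, where $\mu=O(\kappa^2)$ \cite[Lemma 3.3]{HS2}. Each of its angles is at most the corresponding Euclidean angle, and so differs from it by at most $\mu$. Thus for each of the five points $p$ there are $v_{pq}\in\half$, indexed by the other four points $q$, such that
\begin{equation}\label{e:angles}
\theta_p(q,r)\leq\dist(v_{pq},v_{pr})+\mu .
\end{equation}
For small $\mu$, it follows that none of the comparison triangles is degenerate.

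Choose four of the points, $p,q,r,s$. Let $\sigma_p$ be the sum of the three comparison angles which they determine at $p$, and similarly for the others. Since $\half$ is small, each of these sums is at most $\pi+3\mu$. Their total is $4\pi$, so each differs from $\pi$ by at most $9\mu$.

Draw the comparison triangle $\tilde q\tilde r\tilde s$ in the plane, and attach the other three comparison triangles to the outside of its edges. Let $p_q$, $p_r$ and $p_s$ be the new vertices, where $p_q$ lies across the edge opposite $\tilde q$, and so on.

The points $p_q$ and $p_s$ are both at distance $\dist(p,r)$ from $\tilde r$, and the total angle between them at $\tilde r$ is $\sigma_r$. Their midpoint is therefore within
\[L\,|\cos(\sigma_r/2)|\leq\tfrac92\mu L\]
of $\tilde r$. Likewise, the midpoint of $p_q$ and $p_r$ is within $\frac92\mu L$ of $\tilde s$. The distance between these two midpoints is $\frac12|p_r-p_s|$. This is at most $\dist(p,q)$, because $p_r$ and $p_s$ are both at distance $\dist(p,q)$ from $\tilde q$. Hence
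\[\dist(r,s)\leq\dist(p,q)+9\mu L.\]

This holds for any two disjoint pairs among the five points. Two pairs which share a point are both disjoint from a third pair. So all ten distances lie between $(1-18\mu)L$ and $L$, and all the comparison angles tend to $\pi/3$ as $\mu\to0$.

On the other hand, among any four unit vectors in $\mathbb R^3$, two have inner product at least $-1/3$. So two of the four points $v_{pq}$ are at distance at most $\frac12\arccos(-1/3)<\pi/3$. For small $\kappa$, this contradicts \eqref{e:angles}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:almost}]
We first describe the fixed-point set. Let $x$ be a fixed point. By the Slice Theorem \cite{HS1}, a neighborhood of $x$ is equivariantly homeomorphic to the cone on $\Sigma_x$. Since $X$ is closed and orientable, $\Sigma_x$ is homeomorphic to a spherical $3$-manifold \cite{GGG}. The fixed-point set in $\Sigma_x$ is either empty or a circle, and in the second case $\Sigma_x/T^1$ is a disk bounded by that circle \cite{Ra}. So the fixed-point set of $X$ consists of isolated points and closed surfaces, and each surface projects onto a boundary component of $X^*=X/T^1$.

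Each $\dist_n$ induces a metric on $X^*$ with $\diam\leq1$ and $\curv\geq-1/n^2$. By the Main Theorem \ref{main}, the $a$ isolated fixed points have spaces of directions in $X^*$ which are dominated by $\half$. By Lemma \ref{l:boundary}, $b\leq2$.

If $b=0$, then $a\leq4$ by Lemma \ref{l:five}. If $b=1$, we double $X^*$ along the fixed surface. The double has $2a$ such points and diameter at most $2$. For large $n$, Lemma \ref{l:five} applies after rescaling and gives $a\leq2$. If $b=2$, doubling along one boundary component again leaves two boundary components. After three doublings we have a space with $8a$ such points and diameter at most $8$, so $a=0$. In every case, $a+2b\leq4$.

The Euler characteristic of $X$ equals that of the fixed-point set \cite[Chapter III]{Br}, and so $\chi(X)\leq a+2b$.

Finally, $X$ is an orientable rational homology manifold, and so satisfies Poincar\'e duality over $\mathbb Q$. If $X$ is simply connected, then $b_2(X)=\chi(X)-2\leq2$. Its rational cohomology ring is therefore that of $S^4$, that of $\mathbb CP^2$, or $\mathbb Q[x,y]/(xy,\,x^2-\lambda y^2)$ with $\lambda\neq0$. Each of these is an evenly graded complete intersection, so $X$ is formal and rationally elliptic \cite{FHT}.
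\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} S. Bartel, \emph{Maximal symmetry rank and almost non-negative curvature in low dimensions}, arXiv:2609.19110.

\bibitem{Br} G. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{BBI} D. Burago, Y. Burago and S. Ivanov, \emph{A course in metric geometry}, Amer. Math. Soc., 2001.

\bibitem{De} A. Deruelle, \emph{Smoothing out positively curved metric cones by Ricci expanders}, Geom. Funct. Anal. \textbf{26} (2016), 188--249.

\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Springer, 2001.

\bibitem{GGG} F. Galaz-Garc\'ia and L. Guijarro, \emph{On three-dimensional Alexandrov spaces}, Int. Math. Res. Not. (2015), 5560--5576.

\bibitem{GS} P. Gianniotis and F. Schulze, \emph{Ricci flow from spaces with isolated conical singularities}, Geom. Topol. \textbf{22} (2018), 3925--3977.

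\bibitem{GW} K. Grove and B. Wilking, \emph{A knot characterization and $1$-connected nonnegatively curved $4$-manifolds with circle symmetry}, Geom. Topol. \textbf{18} (2014), 3091--3110.

\bibitem{HS1} J. Harvey and C. Searle, \emph{Orientation and symmetries of Alexandrov spaces with applications in positive curvature}, J. Geom. Anal. \textbf{27} (2017), 1636--1666.

\bibitem{HS2} J. Harvey and C. Searle, \emph{Almost non-negatively curved $4$-manifolds with torus symmetry}, arXiv:1907.06702.

\bibitem{HS3} J. Harvey and C. Searle, \emph{Positively curved Riemannian orbifolds and Alexandrov spaces with circle symmetry in dimension $4$}, Doc. Math. \textbf{26} (2021); arXiv:1805.09362.

\bibitem{HK} W.-Y. Hsiang and B. Kleiner, \emph{On the topology of positively curved $4$-manifolds with symmetry}, J. Differential Geom. \textbf{29} (1989), 615--621.

\bibitem{K} B. Kleiner, \emph{Riemannian four-manifolds with nonnegative curvature and continuous symmetry}, Ph.D. thesis, University of California, Berkeley, 1990.

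\bibitem{LMPS} N. Lebedeva, V. Matveev, A. Petrunin and V. Shevchishin, \emph{Smoothing $3$-dimensional polyhedral spaces}, Electron. Res. Announc. Math. Sci. \textbf{22} (2015), 12--19.

\bibitem{P} G. Perelman, \emph{Alexandrov's spaces with curvatures bounded from below II}, preprint, 1991.

\bibitem{PP} G. Perelman and A. Petrunin, \emph{Extremal subsets in Aleksandrov spaces and the generalized Liberman theorem}, St. Petersburg Math. J. \textbf{5} (1994), 215--227.

\bibitem{Ra} F. Raymond, \emph{Classification of the actions of the circle on $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{131} (1968), 51--78.

\bibitem{SY} C. Searle and D. Yang, \emph{On the topology of non-negatively curved simply connected $4$-manifolds with continuous symmetry}, Duke Math. J. \textbf{74} (1994), 547--556.

\end{thebibliography}

\end{document}
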